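\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\rm(\roman*)}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{xpar}[theorem]{}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\kk}{\Bbbk}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sO}{\mathscr{O}}
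\newcommand{\Bl}{\mathscr{B}l}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ac}{ac}

\title{Removing candidate poles via multi-weighted blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E15 (primary), 14M25, 14A20, 11S40 (secondary)}
\keywords{Resolution, stack, blow-up, Newton polyhedron, monodromy conjecture}

\begin{document}

\begin{abstract}
Each exceptional divisor of a logarithmic resolution of a hypersurface gives a candidate pole for its zeta functions. For a convenient Newton non-degenerate singularity of any dimension, we determine exactly which non-integral candidates can be removed by choosing a better multi-weighted blow-up as the resolution. The answer is an explicit condition on the faces of the Newton polyhedron. When it holds, we construct the resolution by moving the rays of a suitable fan. When it fails, a fixed point argument shows that no such resolution exists.

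In particular, if the Newton polyhedron is simplicial, then every candidate which does not give an eigenvalue of monodromy is absent from some resolution by a smooth toric Deligne--Mumford stack.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{S:intro}

We fix a field $\kk$ of characteristic zero and a polynomial $f=\sum_{a\in A}c_ax^a\in\kk[x_1,\dots,x_n]$ with support $A$, which vanishes at the origin and is not divisible by any $x_i$. Let $\Gamma$ be its Newton polyhedron, the convex hull of $A+\RR^n_{\geq0}$. We assume that $f$ is \emph{non-degenerate} in the sense of \cite{Kou}: for every compact face $\tau$ of $\Gamma$, the polynomial $f_\tau:=\sum_{a\in A\cap\tau}c_ax^a$ defines a smooth subscheme of $\Gm^n$.

\subsection{Recent approaches to fake poles}

The monodromy conjecture, see \cite{DL}, predicts that a pole $s_0$ of a local zeta function of $f$ gives an eigenvalue $\exp(2\pi i\operatorname{Re}s_0)$ of the monodromy at points of $V(f)$ arbitrarily near the origin. We call such eigenvalues \emph{nearby}. A resolution of $f$ provides a list of candidate poles, and a basic difficulty is that some entries of this list are \emph{fake}.

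For non-degenerate $f$, the usual list consists of $-1$ and one number for each facet of $\Gamma$ which is not in a coordinate hyperplane. Following work of Loeser \cite{Loe}, the conjecture was proved for $n=3$ by Lemahieu--Van Proeyen \cite{LVP} and Bories--Veys \cite{BV}, who discard the candidates of certain pyramids called $B_1$-facets. Esterov--Lemahieu--Takeuchi \cite{ELT} found a second kind of facet with fake candidates, the $B_2$-facets, and observed that adjacent facets can interact. Larson--Payne--Stapledon \cite{LPS} proved the conjecture for simplicial $\Gamma$, discarding a candidate when all faces contributing it satisfy a condition called $UB_1$. In these works, a candidate is shown to be fake by exhibiting a cancellation in a formula.

One would rather know that the candidate is missing from a better resolution. Abramovich--Quek \cite[Section 5.1]{AQ} resolve non-degenerate hypersurfaces by a single multi-weighted blow-up; see also \cite{BN}. They notice in an example that another blow-up does the same without the divisor of a $B_1$-facet, and they ask how far this can be pushed. Quek \cite{Que} then removed collections of $B_1$-facets with consistent base directions, by deleting their inequalities from the description of $\Gamma$, and obtained a geometric proof of the conjecture for $n=3$. In higher dimensions, descriptions of the fake candidates were proposed in \cite[Conjecture 1.3]{ELT} and \cite[Question 5.1.8]{Que}, and counterexamples to both are given in \cite{LPS}.

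Here we determine which non-integral candidates can be removed, with no restriction on the dimension or on the shape of the compact faces.

\begin{xpar}[Resolutions and their levels]\label{X:levels}
For $u\in\RR^n_{\geq0}$, set $|u|:=\sum_iu_i$ and $N(u):=\min_{a\in\Gamma}\langle u,a\rangle$. If $N(u)>0$, the \emph{level} of $u$ is $|u|/N(u)$. The level of a facet is that of its normal vector.

Let $\Bl_\fa\Aff^n\to\Aff^n$ be the multi-weighted blow-up along a monomial ideal $\fa$; see Section~\ref{X:cox}. Its source is a smooth toric Artin stack. We call it a \emph{multi-weighted resolution} of $f$ if, at every point above the origin, the proper transform of $V(f)$ is smooth and transverse to the strata of the exceptional divisor. The level of an exceptional divisor is the level of its ray, and its candidate pole is the negative of its level. A rational number $\alpha>0$ is \emph{avoidable} if some multi-weighted resolution of $f$ has no exceptional divisor of level $\alpha$.
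\end{xpar}

\subsection{Main objectives}

Set $[n]:=\{1,\dots,n\}$ and $\one:=(1,\dots,1)$. For $I\subset[n]$, write $|a|_I:=\sum_{i\in I}a_i$. A proper face of $\Gamma$ is an \emph{$\alpha$-face} if its affine span contains $\one/\alpha$. Equivalently, every facet containing it has level $\alpha$.

\begin{definition}\label{D:free}
Let $\tau$ be a face of $\Gamma$. The \emph{block} $\tau[i]$ is the set of vertices $a$ of $\tau$ with $a_i=1$. For $I\subset[n]$, let $V(\tau,I)\subset\RR^n$ be spanned by the differences $a-a'$, where $a,a'\in\tau[i]$ and $i\in I$. A non-empty set $I$ is \emph{free} on $\tau$ if:
\begin{enumerate}
\item $|a|_I\leq1$ for all $a\in\tau$, and $\tau[i]\neq\emptyset$ for all $i\in I$;
\item $\dim V(\tau,I)<\#I$.
\end{enumerate}
We say that $\tau$ is a \emph{$UB$-face} if it has a free set $I$, minimal under inclusion, such that no set $I'\neq I$ satisfies $|a|_{I'}=|a|_I$ for all $a\in\tau$.
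\end{definition}

For compact $\tau$, freeness says that $f_\tau=g_0+\sum_{i\in I}x_ig_i$, where the $g$'s do not involve the variables in $I$, and that the system $(g_i=0)_{i\in I}$ is overdetermined. The $B_1$- and $B_2$-facets have free sets of size one and two. Cayley sums of this type, with any number of blocks, appear as $B_k$-polytopes in Selyanin's work \cite{Sel} on Newton numbers. The uniqueness requirement is modelled on the condition $UB_1$ of \cite{LPS}, which for an $\alpha$-face is the case $\#I=1$.

\begin{thmx}[Avoidable levels]\label{T:A}
Let $\alpha\in\QQ_{>0}\sm\ZZ$. Assume that the facets of level $\alpha$ are compact, as is always the case if $f$ is convenient. Then $\alpha$ is avoidable if and only if every $\alpha$-face of $\Gamma$ is a $UB$-face.
\end{thmx}

For instance, if only one facet has level $\alpha$, then $\alpha$ is avoidable exactly when that facet has a free set. The constructive half of Theorem~\ref{T:A} needs no compactness, and applies to several levels at once.

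\begin{thmx}[Simultaneous removal]\label{T:B}
Let $\sP\subset\QQ_{>0}\sm\ZZ$ be a finite set such that, for each $\alpha\in\sP$, every $\alpha$-face is a $UB$-face. Then $f$ has a multi-weighted resolution which is a Deligne--Mumford stack and has no exceptional divisor with level in $\sP$. It can be chosen depending only on $\Gamma$ and $\sP$.
\end{thmx}

Instead of deleting facets, we subdivide the normal fan of $\Gamma$ and then move the offending rays slightly. The resulting fan no longer refines the normal fan, and the work lies in showing that it still resolves $f$.

Following \cite{LPS}, we call $\Gamma$ \emph{simplicial} if the closed cone over each proper face meeting $\RR^n_{>0}$ is simplicial. Combining Theorem~\ref{T:B} with the existence of eigenvalues proved there, we obtain a geometric form of the monodromy conjecture.

\begin{thmx}[The simplicial case]\label{T:C}
Suppose that $\Gamma$ is simplicial. If $\exp(-2\pi i\alpha)$ is not a nearby eigenvalue of monodromy, then $\alpha$ is avoidable. Moreover, there are two multi-weighted resolutions of $f$ such that every level occurring on both gives a nearby eigenvalue.
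\end{thmx}

Since the cancellation takes place on a resolution, it does not depend on good reduction or on the choice of a character.

\begin{thmx}[Fake poles]\label{T:D}
Let $\kk$ be any finite extension of $\QQ_p$, let $\chi$ be a character of $\sO_\kk^\times$, and let $\Phi$ be a Schwartz--Bruhat function supported in a sufficiently small neighbourhood of the origin. Suppose that
\[
\int_{\kk^n}\Phi(x)\,\chi(\ac f(x))\,|f(x)|^s\,|dx|
\]
has a pole with real part $-\alpha\notin\ZZ$. Then some $\alpha$-face of $\Gamma$ is not a $UB$-face.
\end{thmx}

These results fall short of the monodromy conjecture itself. They concern the removal of candidates, and we construct no new eigenvalues. We also do not obtain one resolution carrying only unavoidable levels. See Section~\ref{S:remarks}.

\section{Multi-weighted resolutions: Local aspects}\label{S:local}

\begin{xpar}[Conventions]
Points are geometric points. Let $e_1,\dots,e_n$ be the standard basis, and $\one_I:=\sum_{i\in I}e_i$. For $u\in\RR^n_{\geq0}$, let $\tau(u)$ be the face of $\Gamma$ on which $u$ takes the value $N(u)$. For a face $\tau$, let $\sigma_\tau:=\{u\colon\tau\subset\tau(u)\}$ be its normal cone. Every face is the sum of the convex hull of its vertices and the cone on its \emph{unbounded directions}; for $\tau(u)$ these are the $e_j$ with $u_j=0$.

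A face is \emph{inner} if it lies in no coordinate hyperplane. Every $\alpha$-face is inner. If $\tau$ is inner and $e_j$ is not an unbounded direction, then some vertex of $\tau$ has $a_j>0$. If $\tau\neq\Gamma$ is inner, then $N>0$ on $\sigma_\tau\sm\{0\}$, and the level is identically $\alpha$ there if and only if $\tau$ is an $\alpha$-face. Note also that $N(e_j)=0$ for all $j$.
\end{xpar}

\begin{xpar}[Multi-weighted blow-ups]\label{X:cox}
We recall the description in \cite[Section 2.1]{AQ}. Let $\Sigma$ be the normal fan of the Newton polyhedron of $\fa$. Its rays $\rho$, with primitive vectors $u_\rho$, are the \emph{standard} rays, which we identify with $[n]$, and the remaining \emph{exceptional} rays. Consider the affine space with one coordinate $z_\rho$ for each ray, and its open subset where the set $Z$ of vanishing coordinates lies in a cone of $\Sigma$. Then $\Bl_\fa\Aff^n$ is the quotient stack of this open subset by a torus, and maps to $\Aff^n$ by $x_j=\prod_\rho z_\rho^{u_{\rho,j}}$. It is Deligne--Mumford if $\Sigma$ is simplicial. The proper transform of $f$ is
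\[
f'=\sum_{a\in A}c_a\prod_\rho z_\rho^{\langle u_\rho,a\rangle-N(u_\rho)}.
\]
Let $O_Z$ be the stratum with vanishing set $Z$. It lies above the origin if and only if $\sum_{\rho\in Z}u_\rho\in\RR^n_{>0}$. We always write $Z=J\sqcup T$, with $J$ exceptional and $T\subset[n]$ standard, and we set $\tau_J:=\bigcap_{\rho\in J}\tau(u_\rho)$, which may be empty.

We say that $Z$ is \emph{good} if the restriction of $f'$ to $V(z_\rho\colon\rho\in J)$ has non-zero differential at each of its zeros on $O_Z$. Thus $\Bl_\fa\Aff^n$ is a multi-weighted resolution if and only if every $Z$ above the origin is good.
\end{xpar}

The next two lemmas are versions of familiar facts on quasi-smooth hypersurfaces and non-degenerate complete intersections; compare \cite{ACG,Kho}.

\begin{lemma}\label{L:good}
Let $Z=J\sqcup T$ lie above the origin. For $i\in T$, set
\[
A_i:=\{a\in A\cap\tau_J\colon a_i=|a|_T=1\}\quad\text{and}\quad p_i:=\sum_{a\in A_i}c_ax^a.
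\]
\begin{enumerate}
\item If some $a\in A\cap\tau_J$ has $|a|_T=0$, then $Z$ is good.
\item Otherwise, $Z$ is good if and only if the $p_i$, for $i\in T$, have no common zero in $\Gm^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $z\in O_Z$, define $y\in\Gm^n$ by $y_j:=\prod_{\rho\notin Z}z_\rho^{u_{\rho,j}}$.

In case (i), the face $\tau:=\tau_J\cap\{|a|_T=0\}$ equals $\tau(\sum_{\rho\in Z}u_\rho)$, so it is compact. On $O_Z$, the function $f'$ is a unit times $f_\tau(y)$. Suppose that it vanishes at $z$ together with its differential along $O_Z$. Then $f_\tau(y)=0$, and the vector $d:=\sum_{a\in A\cap\tau}c_ay^aa$ is annihilated by $u_\rho$ for $\rho\notin Z$. It is also annihilated by $u_\rho$ for $\rho\in Z$, since these are constant on $\tau$. Hence $d=0$, contrary to non-degeneracy.

In case (ii), $f'$ vanishes identically on $O_Z$, and $\partial f'/\partial z_i$ is a unit times $p_i(y)$ there. Every point of $\Gm^n$ has coordinates $\prod_\rho z_\rho^{u_{\rho,j}}$ for some non-zero $z_\rho$. Omitting the factors with $\rho\in Z$ multiplies each $p_i$ by a non-zero scalar, because these $u_\rho$ are constant on $A_i$. The assertion follows.
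\end{proof}

\begin{lemma}\label{L:zeros}
Let $\tau$ be a compact face, and let $I$ satisfy Definition~\ref{D:free}{\rm(i)}. For $i\in I$, let $p_i$ be the sum of the terms of $f_\tau$ divisible by $x_i$. Then the $p_i$ have no common zero in $\Gm^n$ if and only if some subset of $I$ is free on $\tau$.
\end{lemma}

\begin{proof}
Let $y$ be a common zero, and set $d_i:=\sum c_ay^aa$, summed over the terms of $p_i$. We claim that the $d_i$ are linearly independent. Suppose that $\sum_{i\in S}\lambda_id_i=0$, with $S\neq\emptyset$ and all $\lambda_i\neq0$. The polynomial $\sum_{i\in S}p_i$ is attached to the face $\tau\cap\{|a|_S=1\}$. Multiplying $y_i$ by $\lambda_i$ for $i\in S$ produces a singular zero of it, which is impossible. Since $d_i$ lies in the span of the differences of elements of $\tau[i]$, the claim shows that no subset of $I$ is free.

Conversely, suppose that no subset is free. Adjoin $n-\#I$ general polynomials of degree one to the $p_i$. Any $m$ of the $n$ Newton polytopes then have a sum of dimension at least $m$, so their mixed volume is positive; see \cite[Theorem 5.1.8]{Sch}. By Bernstein's theorem \cite{Ber}, the mixed volume counts the solutions in $\Gm^n$, provided that for no $w\in\ZZ^n\sm\{0\}$ do the $w$-initial forms have a common zero there.

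Adding suitable multiples of the $e_i$, for $i\in I$, to $w$, we see that the initial forms of the $p_i$ are the analogous polynomials for a face of $\tau$. By the claim, their zero locus in $\Gm^n$ has dimension at most $n-\#I$. The initial forms of the general polynomials cut it down to a finite set. This set is stable under the one-parameter subgroup $w$, so it is empty, as required.
\end{proof}

\section{Multi-weighted resolutions: Combinatorial aspects}\label{S:comb}

\subsection{Free sets on one face}

\begin{lemma}\label{L:overlap}
Let $I$ and $I'$ be minimal free sets on $\tau$, and let $j\in I'$. If $\tau[j]$ meets $\bigcup_{i\in I}\tau[i]$, then it is contained in this union.
\end{lemma}

\begin{proof}
We may assume $j\notin I$. Form the bipartite graph on $(I\sm I')\sqcup(I'\sm I)$ in which two indices are joined if their blocks meet. Blocks of distinct elements of a free set are disjoint, so $j$ is not isolated. Let $S\sqcup Y$ be its connected component, with $S\subset I$ and $Y\subset I'$, and let $W$ be the projection of $V(\tau,I)$ to $\RR^Y$.

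The blocks indexed by $I\sm S$ project to zero, and $\dim V(\tau,I\sm S)\geq\#(I\sm S)$ by minimality. Therefore $\dim W\leq\#S-1$. On the other hand, $W$ contains $e_k-e_{k'}$ whenever $k,k'\in Y$ have a common neighbour. By connectedness it contains the hyperplane of vectors with sum zero, so $\#Y\leq\#S$.

By symmetry $\#Y=\#S$, and $W$ is that hyperplane. Symmetrically, the projection of $V(\tau,I')$ to $\RR^S$ consists of vectors with sum zero. Thus $|a|_S$ is constant on $\tau[j]$, and its value is $1$.
\end{proof}

\begin{corollary}\label{C:U}
For every face $\tau$ there is a set $U_\tau\subset[n]$ such that $|a|_{U_\tau}\leq1$ on $\tau$, with equality on every block of every minimal free set.
\end{corollary}

\begin{proof}
Go through the minimal free sets one at a time. At each step, add those indices whose blocks are not already covered by the blocks of the earlier sets. By Lemma~\ref{L:overlap}, the blocks of the chosen indices are pairwise disjoint.
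\end{proof}

\subsection{Free sets on nested faces}

\begin{definition}
A \emph{pair for $I$} is a pair $(S,Y)$ of non-empty sets $S\subset I$ and $Y\subset[n]\sm I$ with $\#S=\#Y$. It is \emph{dominating} on $\tau$ if $|a|_Y\geq|a|_S$ for all $a\in\tau$, and it is an \emph{exchange} on $\tau$ if equality always holds.
\end{definition}

On an $\alpha$-face, the identity $|a|_Y=|a|_S$ forces $\#Y=\#S$, as one sees by evaluating at $\one/\alpha$. Hence \emph{an $\alpha$-face is a $UB$-face if and only if it has a minimal free set with no exchange.}

\begin{lemma}\label{L:descent}
Let $I$ be free on $\tau$, let $\tau'\subset\tau$ be an $\alpha$-face, and let $T\subset[n]$. Suppose that every minimal free set of $\tau'$ contained in $I$ has an exchange $(S,Y)$ on $\tau'$ with $Y\subset T$. Then there is a pair $(S,Y)$ for $I$, with $Y\subset T$, which is an exchange on $\tau'$ and is dominating on $\tau$.
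\end{lemma}

\begin{proof}
Set $V:=V(\tau,I)$. Starting from $S=Y=\emptyset$, we enlarge sets $S\subset I$ and $Y\subset T\sm I$ satisfying $|a|_S=|a|_Y$ on $\tau'$.

Suppose that the coordinates indexed by $Y$ are linearly independent on $V$. Then $\#S=\#Y\leq\dim V<\#I$. For $i\in I\sm S$, the block $\tau'[i]$ is non-empty and these coordinates vanish on it. Consequently
\[
\dim V(\tau',I\sm S)\leq\dim V-\#Y<\#(I\sm S).
\]
So $I\sm S$ contains a minimal free set of $\tau'$, which has an exchange $(S',Y')$ with $Y'\subset T$. Each $j\in Y'$ has $a_j=1$ at some vertex $a$ of $\tau'$, and this vertex lies in a block indexed by $S'$. Since $|a|_I\leq1$ and $|a|_Y=|a|_S=0$, we get $j\notin I\cup Y$. We replace $(S,Y)$ by $(S\sqcup S',Y\sqcup Y')$.

This process ends with a non-zero $\beta\in\RR^Y$ which annihilates $V$. The function $\sum_{j\in Y}\beta_ja_j$ has a constant value $b_i$ on each block $\tau[i]$. Changing the sign of $\beta$ if necessary, assume that $Y^+:=\{j\in Y\colon\beta_j>0\}$ is non-empty, and set $S^+:=\{i\in S\colon b_i>0\}$.

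A vertex in $\tau'[i]$, with $i\in S$, has exactly one non-zero coordinate $j\in Y$, and then $\beta_j=b_i$. The other vertices of $\tau'$ have none. Thus $(S^+,Y^+)$ is an exchange on $\tau'$. Finally, a vertex in $\tau[i]$, with $i\in S^+$, has $\sum_j\beta_ja_j>0$, and hence $|a|_{Y^+}\geq1$. So $(S^+,Y^+)$ is dominating on $\tau$.
\end{proof}

The next lemma applies to subfaces which need not be $\alpha$-faces.

\begin{lemma}\label{L:survive}
Let $I$ be free on $\tau$, let $\tau'$ be a face of $\tau$, and let $Y\subset[n]\sm I$. Suppose that there are $\delta>0$ and $q\in\tau'$ with $q_i\geq\delta$ for $i\in I$ and $q_j\leq\delta$ for $j\in Y$. Then at least one of the following holds:
\begin{enumerate}
\item Some subset of $I$ is free on $\tau'\cap\{|a|_Y=0\}$.
\item Some pair $(S,Y')$ for $I$, with $Y'\subset Y$, is dominating on $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that (i) fails. Let $R$ be the set of $i\in I$ such that $|a|_Y=0$ for some $a\in\tau'[i]$, and set $S_0:=I\sm R$. Let $W$ be the projection of $V(\tau,I)$ to $\RR^Y$. As $R$ is not free on $\tau'\cap\{|a|_Y=0\}$, the kernel of this projection has dimension at least $\#R$. Hence
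\[
\dim W<\#S_0.
\]
For $i\in S_0$, let $P_i\subset\RR^Y_{\geq0}$ be the convex hull of the projection of $\tau'[i]$. It is parallel to $W$, and its vertices are non-zero lattice points. Write $q$ as a convex combination of vertices of $\tau'$ plus a non-negative vector. The block $\tau'[i]$ receives total weight $q_i\geq\delta$, so we obtain points $r^i\in P_i$ such that
\begin{equation}\label{E:bound}
\text{every coordinate of }\textstyle\sum_{i\in S_0}r^i\text{ is at most }1.
\end{equation}

We now choose distinct $i_1,i_2,\ldots\in S_0$ and distinct $j_1,j_2,\ldots\in Y$, and alter the $r^i$ without changing their sum, so that $r^{i_m}_{j_m}=1$ for every $m$. By \eqref{E:bound}, all the other $r^i$ then have $j_m$-th coordinate zero.

Suppose that $\ell\geq0$ such choices have been made, and that the coordinates $j_1,\dots,j_\ell$ are linearly independent on $W$. The remaining $\#S_0-\ell$ points $r^i$ lie on the faces of the $P_i$ where these coordinates vanish. These faces are parallel to a space of dimension $\dim W-\ell<\#S_0-\ell$. By Lemma~\ref{L:SF}, we may move the remaining points within these faces, keeping their sum, until one of them is a vertex. Call it $r^{i_{\ell+1}}$. It has a positive integer coordinate $j_{\ell+1}$, which equals $1$ by \eqref{E:bound}.

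Eventually there is a non-zero $\beta\in\RR^\ell$ such that $\sum_m\beta_ma_{j_m}$ is constant on each block $\tau[i]$. Evaluating at $r^{i_m}$ shows that its value on $\tau[i_m]$ is $\beta_m$. We may assume that some $\beta_m$ is positive. Set $S:=\{i_m\colon\beta_m>0\}$ and $Y':=\{j_m\colon\beta_m>0\}$. Every vertex in a block indexed by $S$ then has $|a|_{Y'}\geq1$, which gives (ii).
\end{proof}

\section{Removing levels via multi-weighted blow-ups}\label{S:main}

\subsection{An auxiliary fan}\label{S:fan}

Let $\sP$ be as in Theorem~\ref{T:B}, and let $\sE$ be the fan formed by the normal cones of the inner faces of $\Gamma$.

\begin{xpar}[Step 1]
Choose a rational number $0<\delta<1/n$ so small that the relative interior of each inner face contains a point with all coordinates greater than $\delta$. Let $\Sigma_1$ be the normal fan of
\[
\Gamma_\delta:=\Gamma\cap\{a\colon a_j\geq\delta\text{ for all }j\}.
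\]
It contains $\sE$ as a subfan, and its other rays are the standard ones. If $\kappa\in\Sigma_1$ is dual to a face $G$ of $\Gamma_\delta$, then the cones of $\sE$ contained in $\kappa$ are the faces of $\sigma_\tau$, where $\tau$ is the smallest face of $\Gamma$ containing $G$.
\end{xpar}

\begin{xpar}[Step 2]
For each inner face $\tau\neq\Gamma$, choose a rational vector $u_\tau$ in the relative interior of $\sigma_\tau$. If the level is not constant on $\sigma_\tau$, choose it with level outside $\sP$. Perform star subdivisions of $\Sigma_1$ at the $u_\tau$ with $\dim\sigma_\tau\geq2$, in order of decreasing $\dim\sigma_\tau$. Then make the fan simplicial by star subdivisions at existing rays; see \cite[Proposition 11.1.7]{CLS}.

Call the result $\Sigma_2$. It induces a barycentric subdivision of $\sE$. Since star subdivisions are projective, it is the normal fan of a rational polyhedron.
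\end{xpar}

\begin{proposition}\label{P:fan}
Let $J\sqcup T$ be the set of rays of a cone of $\Sigma_2$. Then:
\begin{enumerate}
\item The faces $\tau$ with $u_\tau\in J$ form a chain.
\item For each of them, there is a point $q\in\Gamma_\delta$ in the relative interior of $\tau$ with $q_j=\delta$ for all $j\in T$.
\end{enumerate}
\end{proposition}

\begin{proof}
The cone lies in a cone of $\Sigma_1$. By Step 1, the rays in $J$ therefore lie in one cone of $\sE$. They span a cone of its barycentric subdivision, which proves (i).

For (ii), let $\kappa$ be the smallest cone of $\Sigma_1$ containing $\sigma_\tau$ and $T$. It is dual to the non-empty face
\[
G:=\tau\cap\Gamma_\delta\cap\{a_j=\delta\text{ for }j\in T\}.
\]
Let $\Sigma'$ be the fan reached in Step 2 after subdividing all cones of $\sE$ of dimension greater than $\dim\sigma_\tau$. Since $\Sigma_2$ refines $\Sigma'$, and $\sigma_\tau\in\Sigma'$, some cone of $\Sigma'$ contains $\sigma_\tau$ and $T$.

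Now consider any star subdivision at a new ray. Each new cone is an old cone not containing this ray, or the join of such a cone with the ray. So if a set of old rays lies in a new cone, then the smallest old cone containing that set is not subdivided. Applying this at each step from $\Sigma_1$ to $\Sigma'$, we get $\kappa\in\Sigma'$.

If $G$ missed the relative interior of $\tau$, it would lie in a smaller inner face $\tau''$. Then $\sigma_{\tau''}$ would be a face of $\kappa$, and hence a cone of $\Sigma'$. But $\sigma_{\tau''}$ has been subdivided.
\end{proof}

\subsection{Moving the rays}\label{S:move}

Call a face \emph{marked} if it is an $\alpha$-face for some $\alpha\in\sP$. For a small rational $\varepsilon>0$, and with $U_\tau$ as in Corollary~\ref{C:U}, set
\[
u'_\tau:=\begin{cases}u_\tau-\varepsilon\one_{U_\tau}&\text{if $\tau$ is marked,}\\ u_\tau&\text{otherwise.}\end{cases}
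\]
No index in $U_\tau$ is an unbounded direction of $\tau$. Hence $u'_\tau$ is non-negative and has the same zero coordinates as $u_\tau$. If $\tau$ is marked, then it has a free set, so
\begin{equation}\label{E:moved}
\tau(u'_\tau)=\tau\cap\{|a|_{U_\tau}=1\}\quad\text{and}\quad
\frac{|u'_\tau|}{N(u'_\tau)}=\frac{\alpha N(u_\tau)-\varepsilon\cdot\#U_\tau}{N(u_\tau)-\varepsilon}.
\end{equation}
This level is close to $\alpha$, and differs from it because $\alpha\notin\ZZ$. Thus no $u'_\tau$ has level in $\sP$.

\begin{lemma}\label{L:moved}
For small $\varepsilon$, replacing each $u_\tau$ by $u'_\tau$ in the cones of $\Sigma_2$ gives a simplicial fan $\Sigma_3$, which is the normal fan of the Newton polyhedron of a monomial ideal $\fa$.
\end{lemma}

\begin{proof}
Write $\Sigma_2$ as the normal fan of a simple rational polyhedron, defined by one inequality for each ray. Replace $u_\tau$ by $u'_\tau$ in these inequalities. The recession cone remains $\RR^n_{\geq0}$, and each vertex deforms to a simple vertex on the corresponding facets. So the deformed maximal cones belong to the new normal fan. Each of their walls is shared by two of them or lies in a coordinate hyperplane, since zero coordinates were preserved. Therefore they cover $\RR^n_{\geq0}$. A translate of a multiple of the new polyhedron is the Newton polyhedron of a monomial ideal.
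\end{proof}

\begin{proposition}\label{P:sufficient}
The blow-up $\Bl_\fa\Aff^n$ is a multi-weighted resolution of $f$.
\end{proposition}

\begin{proof}
Let $Z=J\sqcup T$ be the rays of a cone of $\Sigma_3$ above the origin. Then $J\neq\emptyset$. Indeed, otherwise $T=[n]$ would lie in a cone of $\Sigma_1$, whereas $\delta\one\notin\Gamma$. Apply Proposition~\ref{P:fan} to the corresponding cone of $\Sigma_2$. Let $\tau'$ be the smallest face in the chain, and let $q\in\tau'$ be the point provided by part (ii).

Suppose first that no face in the chain is marked. Then $\tau_J=\tau'$. Since $|q|_T\leq n\delta<1$, some vertex of $\tau'$ has $|a|_T=0$, and $Z$ is good by Lemma~\ref{L:good}(i).

Otherwise, let $\tau_0\supset\dots\supset\tau_k$ be the marked faces in the chain. We first observe:
\begin{equation}\label{E:star}
\text{a pair $(S,Y)$ with $Y\subset T$ which is dominating on $\tau_\ell$ is an exchange on $\tau_\ell$.}
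\end{equation}
Indeed, the linear function $|a|_Y-|a|_S$ is non-negative on $\tau_\ell$. At the relative interior point given by Proposition~\ref{P:fan}(ii), it is at most $\delta\cdot\#Y-\delta\cdot\#S=0$. So it vanishes on $\tau_\ell$.

Next we choose $I_0\supset\dots\supset I_k$, where $I_\ell$ is a minimal free set on $\tau_\ell$ having no exchange $(S,Y)$ on $\tau_\ell$ with $Y\subset T$. The set $I_0$ exists because $\tau_0$ is a $UB$-face. If $I_\ell$ has been chosen and no suitable $I_{\ell+1}$ exists, then Lemma~\ref{L:descent} gives a pair for $I_\ell$ with $Y\subset T$ which is dominating on $\tau_\ell$. By \eqref{E:star}, this contradicts the choice of $I_\ell$.

Set $Y:=T\sm I_k$ and $\varphi:=\tau'\cap\{|a|_Y=0\}$. We apply Lemma~\ref{L:survive} to $I_k$, the faces $\tau'\subset\tau_k$, and the point $q$. Its second alternative is excluded by \eqref{E:star}. Hence some $R\subset I_k$ is free on $\varphi$. The unbounded directions of $\tau'$ belong to $T$, because $Z$ lies above the origin, and they do not belong to $I_k$. So $\varphi$ is compact.

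Let $i\in R$. For every $\ell$, the block $\varphi[i]$ is contained in $\tau_\ell[i]$, which is a block of the minimal free set $I_\ell$. By Corollary~\ref{C:U} and \eqref{E:moved},
\[
\varphi\cap\{a_i=1\}\subset\tau_J\subset\tau'.
\]
Assume that Lemma~\ref{L:good}(i) does not apply. Then $i\in T$, since otherwise $|a|_T=0$ on $\varphi[i]$. The inclusions above then show that the set $A_i$ of that lemma is $A\cap\varphi\cap\{a_i=1\}$. By Lemma~\ref{L:zeros}, the $p_i$ with $i\in R$ have no common zero in $\Gm^n$. So $Z$ is good by Lemma~\ref{L:good}(ii).
\end{proof}

\subsection{The obstruction}

\begin{proposition}\label{P:necessary}
Suppose that $\alpha$ is avoidable and that all facets of level $\alpha$ are compact. Then every $\alpha$-face $\tau$ is a $UB$-face.
\end{proposition}

\begin{proof}
Take the fan of a multi-weighted resolution without the level $\alpha$, and triangulate it without adding rays. Every $u\in\RR^n_{\geq0}$ is then uniquely of the form
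\[
u=\sum_{\rho\in J}m_\rho u_\rho+\sum_{j\in T}t_je_j,
\]
where $J\sqcup T$ spans a cone and all coefficients are positive. The vector $t(u):=\sum_{j\in T}t_je_j$ depends continuously on $u$.

\smallskip\noindent\emph{Step 1.} The set $Q:=\sigma_\tau\cap\{|u|=1\}$ is a polytope, and it lies in $\RR^n_{>0}$ by the compactness hypothesis. Send $u\in Q$ to the point of $Q$ nearest to $u-t(u)$. By Brouwer's theorem this map has a fixed point $u$, which we keep from now on. As in the theory of variational inequalities \cite{HS}, it satisfies
\begin{equation}\label{E:VI}
\langle t(u),\tilde u-u\rangle\geq0\quad\text{for all }\tilde u\in Q.
\end{equation}
The corresponding set $Z=J\sqcup T$ lies above the origin, so it is good. The face $\tau(u)\supset\tau$ is compact and inner.

\smallskip\noindent\emph{Step 2.} Set $\gamma:=N(u)-\sum_{\rho\in J}m_\rho N(u_\rho)$. For $a\in\Gamma$,
\begin{equation}\label{E:gamma}
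\sum_{\rho\in J}m_\rho\bigl(\langle u_\rho,a\rangle-N(u_\rho)\bigr)+\sum_{j\in T}t_ja_j\ \geq\ \gamma,
\end{equation}
with equality exactly on $\tau(u)$. All summands on the left are non-negative. If $\gamma=0$, then all rays of $Z$ lie in $\sigma_\tau$, so they are exceptional of level $\alpha$. Therefore $\gamma>0$. In particular, no $a\in A\cap\tau_J$ has $|a|_T=0$, and we are in case (ii) of Lemma~\ref{L:good}.

Let $I':=\{i\in T\colon A_i\neq\emptyset\}$, and let $i\in I'$. Applying \eqref{E:gamma} to an element of $A_i$ gives $t_i\geq\gamma$. Applying it to any $a\in A\cap\tau(u)$ with $a_i>0$, of which there is at least one, gives $t_i=\gamma$ and $a\in A_i$. Hence
\[
A_i=\{a\in A\cap\tau(u)\colon a_i>0\}.
\]
So $I'$ satisfies Definition~\ref{D:free}(i) on $\tau(u)$. By Lemmas~\ref{L:good}(ii) and~\ref{L:zeros}, some $I\subset I'$ is free on $\tau(u)$.

\smallskip\noindent\emph{Step 3.} Suppose that $\tau$ is not a $UB$-face. Then Lemma~\ref{L:descent}, with $[n]$ in place of $T$, gives a pair $(S,Y)$ for $I$ which is an exchange on $\tau$ and is dominating on $\tau(u)$. The vector $v:=\one_Y-\one_S$ has coordinate sum zero, vanishes on $\tau$, and is non-negative on $\tau(u)$. Thus $u+\eta v\in Q$ for small $\eta>0$.

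Each $j\in Y$ has $a_j>0$ at some vertex $a$ of $\tau$. This vertex lies in $A_i$ for some $i\in S$, so $j\notin T$. It follows that $\langle t(u),v\rangle=-\gamma\cdot\#S<0$, contradicting \eqref{E:VI}.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorems~\ref{T:A} and~\ref{T:B}]
Theorem~\ref{T:B} follows from \eqref{E:moved}, Lemma~\ref{L:moved} and Proposition~\ref{P:sufficient}. Together with Proposition~\ref{P:necessary}, it gives Theorem~\ref{T:A}.
\end{proof}

\begin{xpar}[Two resolutions]\label{X:two}
Apply the construction of Sections~\ref{S:fan} and~\ref{S:move} with $\sP=\emptyset$. Then apply it again, taking for $\sP$ the non-integral levels $\alpha$ of the first resolution for which all $\alpha$-faces are $UB$-faces. This includes the levels for which there is no $\alpha$-face. If $\alpha\notin\ZZ$ is a level of both resolutions, then some $\alpha$-face is not a $UB$-face.
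\end{xpar}

\begin{proof}[Proof of Theorem~\ref{T:C}]
In \cite{LPS}, an index $i$ is a \emph{base direction} of a vertex $a$ of $\tau$ if $a_i>0$ and the $i$-th coordinate vanishes on all other vertices and unbounded directions of $\tau$. The face is $UB_1$ if some vertex $a$ has exactly one base direction $i$, and $a_i=1$. In that case $\{i\}$ is a minimal free set with no exchange.

We use the following theorem; see \cite[Section 1.4]{LPS}. If $f$ is non-degenerate, $\Gamma$ is simplicial, and some $\alpha$-face is not $UB_1$, then $\exp(-2\pi i\alpha)$ is a nearby eigenvalue of monodromy. Since $1$ is always an eigenvalue, both assertions now follow from Theorem~\ref{T:B} and Section~\ref{X:two}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:D}]
By Section~\ref{X:two}, it suffices to show that $\alpha$ is a level of each of the two resolutions. Partition $(\kk^\times)^n$ according to the cone of $\Sigma_3$ whose relative interior contains $\val(x)$. Fix such a cone, and a maximal cone containing it, with primitive generators $u_1,\dots,u_n$.

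The homomorphism $\mu\colon(\kk^\times)^n\to(\kk^\times)^n$ given by $\mu(z)_j=\prod_\ell z_\ell^{u_{\ell,j}}$ has finite kernel and open image of finite index. Choose coset representatives $c$ with $\val(c)\in\sum_\ell[0,1)u_\ell$. Substituting $x=c\,\mu(z)$, the part of the integral under consideration becomes a finite linear combination of integrals of
\[
\Phi(c\,\mu(z))\;\chi(\ac F_c)\;|F_c|^s\prod_\ell|z_\ell|^{|u_\ell|-1},\qquad F_c:=f(c\,\mu(z))=g_c(z)\prod_\ell z_\ell^{N(u_\ell)},
\]
over compact open subsets of $\sO_\kk^n$. The exponents $|u_\ell|-1$ and $N(u_\ell)$ vanish for standard rays.

Over $\overline\kk$, and up to rescaling, $g_c$ is the restriction of $f'$ to the slice where the remaining coordinates $z_\rho$ equal $1$. This slice is \'etale over the stack. So $V(g_c)$ is smooth and transverse to the exceptional strata outside a compact subset of $\sO_\kk^n$ whose image misses the origin. We take the support of $\Phi$ disjoint from these finitely many images. The integrand is then monomial in local analytic coordinates. Its poles have real part $-1$ or $-|u_\ell|/N(u_\ell)$ with $u_\ell$ exceptional.
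\end{proof}

\section{Examples and further remarks}

\subsection{Examples}

\begin{example}
Let $f=x^3+y^4+xy+z^3$. Both compact facets have level $4/3$, and they have the free sets $\{y\}$ and $\{x\}$ respectively. Their common edge, which carries $xy+z^3$, is also a $4/3$-face. On it the two free sets are exchanged, so it is not a $UB$-face. Hence every multi-weighted resolution of $f$ has a divisor of level $4/3$. This shows that it is not enough to inspect facets.
\end{example}

\begin{example}
Let $f=z^4w^4+(x+y)z^3w^3+x^2z^6+y^2w^6$. The facets of level $3/4$ have normal vectors $(3,3,1,2)$ and $(3,3,2,1)$, and the other inner facets have levels $1/3$, $5/6$ and $1$. The only free set on the first facet is $\{y\}$, and on the second it is $\{x\}$. They meet in the triangle carrying $z^4w^4+(x+y)z^3w^3$, so their base directions are not consistent in the sense of \cite{Que}. On this triangle neither free set has an exchange, and therefore $3/4$ is avoidable. In Section~\ref{S:move} the two normal vectors move in the directions $-e_y$ and $-e_x$, while a new ray between them moves in the direction $-e_x-e_y$.
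\end{example}

\begin{example}
Let
\[
f=x_1^3+x_2^3+x_3^3+x_1g_1(y)+x_2g_2(y)+x_3g_3(y)+h(y),
\]
where the $g_i$ are general quadratic forms and $h$ is a general quintic form in $y_1,y_2,y_3$. There are two compact facets, of levels $2$ and $12/5$. The second is not a simplex, and its only free set is $\{x_1,x_2,x_3\}$, so it is neither a $B_1$- nor a $B_2$-facet. The level $12/5$ is avoidable, and no pole in Theorem~\ref{T:D} has real part $-12/5$.
\end{example}

\subsection{Remarks on hypotheses}\label{S:remarks}

The assumption $\alpha\notin\ZZ$ is used in Theorem~\ref{T:B} only in \eqref{E:moved}, and it suffices there that $\alpha\neq\#U_\tau$ for every $\alpha$-face $\tau$. Proposition~\ref{P:necessary} holds for integers as well. It concerns multi-weighted blow-ups in the given coordinates, and says nothing about other resolutions.

Our construction introduces new rays, and hence new levels. They can be varied, which is why two resolutions suffice in Section~\ref{X:two}. We do not know whether there is always a single multi-weighted resolution all of whose non-integral levels are unavoidable. Nor do we show here that an unavoidable level gives an eigenvalue of monodromy when $\Gamma$ is not simplicial.

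\appendix
\section{A lemma on Minkowski sums}

The following is a case of the Shapley--Folkman lemma; see \cite{Sta}.

\begin{lemma}\label{L:SF}
Let $P_1,\dots,P_m$ be polytopes, each contained in a translate of a vector space $W$ with $\dim W<m$. Then every point of $P_1+\dots+P_m$ can be written as $\sum_ir^i$ with $r^i\in P_i$, where some $r^i$ is a vertex of $P_i$.
\end{lemma}

\begin{proof}
The decompositions of the given point form a non-empty polytope in $\prod_iP_i$. Let $(r^i)$ be one of its vertices, and let $W_i\subset W$ be the direction space of the smallest face of $P_i$ containing $r^i$. A non-zero element of the kernel of $\bigoplus_iW_i\to W$ would allow $(r^i)$ to move in two opposite directions. Hence $\sum_i\dim W_i<m$, and some $W_i$ is zero.
\end{proof}

\end{document}
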